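# Time dependent third harmonic susceptibilities: a universal settling bound in the "Box Model" and beyond

Claude

*Autonomous unpublished manuscript*

We study the dielectric susceptibilities measured after a strong sinusoidal field is switched on. Pick found numerically, in the "box model", that the third order susceptibility at 3ω settles much faster than the one at ω, and proposed this as a test of that model. We prove a general form of this finding. If the usual one-period Fourier average is applied N times, the n-th harmonic of the n-th order response differs from its steady value by at most a constant times 7^(−N), from the switching time onwards and whatever the relaxation times. This holds for the "box model" with any distribution, for every network of Debye elements and for jump dynamics with detailed balance. Up to a polynomial factor, it also holds for interacting lattice spins at any size and temperature. Lower harmonics obey no such bound, and no linear analysis of bounded gain converges faster than exponentially. For the "box model" we also compute the error left by a single average, and show that it can imitate a slowly evolving third harmonic.

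---

Relaxation in glass forming liquids is commonly described as a superposition of Debye processes taking place in different regions. Dielectric Hole Burning [1] supports this picture and is usually interpreted with the "box model". There, each region absorbs energy from the field, relaxes faster as a result, and returns the energy to the bath at its own relaxation rate.

Most work on the nonlinear response concerns the steady state. Third and fifth harmonics have been compared with the "box model" [2], with double well and other Markov models [3,4], and with models including a field induced entropy change [5]; see [6] for a review. A second kind of experiment follows the approach to the steady state, by Fourier analyzing the current over one period at a time [7,8].

For the third harmonic, this second route has given conflicting answers. Huang and Richert [7] concluded that it reflects only responses that are instantaneous on the scale of a period. Richert [9], as quoted in [10], later reported that the third order susceptibilities at ω and 3ω evolve similarly slowly, in modulus and in phase. Pick [10], extending [11], computed both in the "box model" for propylene carbonate at 166 K and 500 Hz. He found a slow rise at ω, but only damped oscillations around a constant at 3ω. He concluded that a slow third harmonic would require a new model. We know of no general theorem on this transient.

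The purpose of this paper is to give one. The tools are classical: the poles of Volterra series and the shuffle product [12], and smooth Fourier windows [13], whose effect on decaying waves is studied in [14]. What is new is a bound that is uniform in all relaxation times, together with its optimality and its consequences for the proposed test.

Let E(t) = E₀u(t), with u(t) = sin ωt for t ≥ 0, and let T = 2π/ω. Expand the polarization as P = Σ E₀ⁿPₙ and define

$$
(\mathcal Wf)(t)=\frac1T\int_t^{t+T}f(t')\,dt',\qquad \chi_n^m(N,t)=2i\,\mathcal W^N\!\left[e^{-im\omega t}P_n\right](t). \tag{1}
$$

Let $\psi_n^m(N,t)$ be the same quantity for the current $\dot P_n$. Ref. [10] studies $\psi_3^m(1,t)$. The window $\mathcal W^N$ lasts N periods. It is positive with unit weight, so it does not amplify errors in the signal. On a periodic signal, Eq. (1) depends on neither N nor t. We denote the steady values by $\chi_n^m$ and $\psi_n^m$; they vanish for m > n.

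We write the "box model", with P in units of the dielectric strength, as

$$
\dot p=\gamma e^{\theta}(E-p),\qquad \dot\theta=\gamma\left[\lambda(E-p)^2-\theta\right],\qquad P=\int p\,dG(\gamma). \tag{2}
$$

Here G is any probability distribution of rates γ = 1/τ, θ is the decrease of ln τ due to heating, and λ > 0 is a material constant. The linear relaxation function is $\varphi(t)=\int e^{-\gamma t}dG$ and the linear loss is $\chi''(\omega)=\int\gamma\omega(\gamma^2+\omega^2)^{-1}dG$.

We consider two wide classes of models.

– *Debye networks.* Let $R_\gamma f(t)=\gamma\int_{-\infty}^t e^{-\gamma(t-t')}f(t')dt'$. Form an expression from n copies of u, using products and at most r operators $R_\gamma$ with arbitrary positive rates. Pₙ is any superposition of such expressions, of total absolute weight B. For t < 0 the field is arbitrary, with |u| ≤ 1. The "box model" is of this type, since

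$$
P_3=\lambda\int R_\gamma\!\left[x\,R_\gamma x^2\right]dG,\qquad x=u-R_\gamma u. \tag{3}
$$

So are its variants with a different thermal time, or with further relaxing variables fed by E² or p².

– *Reversible jump dynamics.* A finite set of states has jump rates $c_E(x,y)$ obeying detailed balance with respect to $\pi_E$. Put π = π₀ and $\kappa_E(x,y)=\pi_E(x)c_E(x,y)$. We assume that, for some μ,

$$
\pi_E/\pi=\sum_jE^jM_j,\quad |M_j|\le\mu^j,\qquad \kappa_E=\sum_jE^j\kappa_j,\quad|\kappa_j|\le\mu^j\kappa_0 .
$$

Physically, μ is a dipole moment divided by the thermal energy. The initial distribution is $\pi(1+\sum_{j\ge1}E_0^jh_j)$ with $\|h_j\|\le\mu^j$, norms being those of L²(π). For a sample at rest, hⱼ = 0. P is the mean of an observable A, and we set B = ‖A‖μⁿ. Nothing is assumed about the number of states or the zero field rates.

Our results are the following.

**a)** *In both classes, for m ≥ n ≥ 1, N ≥ n+1 and all t ≥ 0,*

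$$
|\chi_n^m(N,t)-\chi_n^m|+\omega^{-1}|\psi_n^m(N,t)-\psi_n^m|\le C\,B\,7^{-N}, \tag{4}
$$

*where C depends only on n and m, and on r for networks.*

**b)** *Consider spins σₓ = ±1 in any finite region of ℤᵈ, flipping at rates $c_x(\sigma)e^{-\mu E\sigma_x}$. Assume that 0 ≤ cₓ ≤ ν, that cₓ depends only on spins within distance ℓ₀ of x, and that the cₓ obey detailed balance with respect to the initial distribution π. Let P be the mean of any one spin. For m, N and t as in a),*

$$
|\chi_n^m(N,t)-\chi_n^m|\le C\mu^nQ^{nd}\,7^{-N},\qquad Q=(\nu+\omega)(t+NT), \tag{5}
$$

*where C depends only on n, m, d and ℓ₀.*

This covers spin glasses and kinetically constrained models. At t = 0, a number of periods logarithmic in ν/ω suffices, whatever the size, the temperature or the structural relaxation time.

**c)** *Result a) is optimal in three senses.*

*(i) For 1 ≤ m < n with n−m even, there are networks with B = r = 1 whose $\chi_n^m(N,t)$ rises arbitrarily slowly to a value bounded away from zero.*

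*(ii) The number 7 cannot be replaced by 7.33.*

*(iii) Let $\int P_3\,d\alpha$ be any linear estimate of $\chi_3^3$, where α is a complex measure on [0,L] with total variation ‖α‖. For some network with B = r = 1, its error is at least $C^{-1}(1+\|\alpha\|)^{-C}e^{-C\omega L}$, with C an absolute constant.*

**d)** *In the "box model" started from rest, for every G, N ≥ 1 and t ≥ 0,*

$$
|\chi_3^3(N,t)-\chi_3^3|\le 26\,\lambda\,\chi''(\omega)\,7^{-N}. \tag{6}
$$

*If λE₀² ≤ 1, the full solution of Eq. (2) obeys, with an absolute constant C,*

$$
\left|2i\mathcal W^N[e^{-3i\omega t}P]-E_0^3\chi_3^3\right|\le(2E_0+26\lambda E_0^3)\,\chi''(\omega)\,7^{-N}+C\lambda^2E_0^5. \tag{7}
$$

*Finally, put $\varphi_k(t)=\int\gamma^k(1+\gamma t)e^{-\gamma t}dG$. For t > 0, with error constants depending only on N,*

$$
\psi_3^1(N,t)-\psi_3^1=\frac\lambda2\,\dot\varphi(t)+O\!\left(\frac{\lambda\varphi_2}{\omega}\right), \tag{8}
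$$

$$
\psi_3^3(N,t)-\psi_3^3=-\frac\lambda2\left|\varphi^{(N+1)}(t)\right|\left[\frac{e^{-2i\omega t}}{(2i\omega)^N}-\frac{e^{-4i\omega t}}{(4i\omega)^N}\right]+O\!\left(\frac{\lambda\varphi_{N+2}}{\omega^{N+1}}\right). \tag{9}
$$

We now derive these results, in units where ω = 1 and T = 2π.

*Derivation of a).* The idea is that every transient of order n oscillates at a frequency of at most (n−1)ω. Denote Laplace transforms on t ≥ 0 by a tilde, and put

$$
z_k=z-ik,\qquad s=|z|+1,\qquad \delta=\min_{|k|\le n}|z_k| .
$$

Multiplying a function by uʲ replaces its transform by a combination of its values at zₖ, |k| ≤ j, with total absolute weight 1.

For a small angle η, fixed below, let Σ be the union of the open sectors |arg(−zₖ)| < η, |k| ≤ n−1. Outside Σ,

$$
|z_k+\gamma|\ge\sin(\eta/2)\,(|z_k|+\gamma)\qquad(\gamma\ge0,\ |k|\le n-1). \tag{10}
$$

We first establish the following property, for a single network expression and for a jump dynamics.

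**(P)** $\tilde P_n$ is rational and vanishes at infinity. Apart from simple poles at ±in, its poles lie on the half-lines z = ik−γ, with γ ≥ 0 and |k| ≤ n−1. Outside Σ, $|\tilde P_n|\le CBs^n/\delta^{n+1}$.

For networks, differentiating a product gives

$$
(R_\gamma f)(R_{\gamma'} g)=R_{\gamma+\gamma'}\!\left[\frac{\gamma}{\gamma+\gamma'}f\,R_{\gamma'} g+\frac{\gamma'}{\gamma+\gamma'}g\,R_\gamma f\right].
$$

By induction on the number of operators, each expression is therefore a convex combination of chains

$$
u^{j_0}R_{\gamma_1}u^{j_1}\cdots R_{\gamma_p}u^{j_p},\qquad p\le r,\quad j_p\ge1,\quad \textstyle\sum j_i=n .
$$

The transform of $R_\gamma f$ is $[\gamma\tilde f+(R_\gamma f)(0)]/(z+\gamma)$, and the initial value has modulus at most 1. Since jₚ ≥ 1, no operator undergoes a shift larger than n−1.

The transform of a chain is thus a combination of products, with total weight at most r+1. Each product has at most r factors γ/(zₖ+γ) with |k| ≤ n−1. It has one more factor, which is either 1/(zₖ+γ) with |k| ≤ n−1, or 1/zₖ with |k| ≤ n. By Eq. (10) it is bounded by C/δ. Since δ ≤ s, (P) follows.

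For jump dynamics, write the distribution as $\pi_Eg$, with g = ΣE₀ˡgₗ and g₀ = 1. The master equation reads $\frac{d}{dt}\sum_jE^jM_jg=-\sum_jE^jK_jg$, where

$$
\langle f,K_jg\rangle=\tfrac12\sum_{x,y}\kappa_j(x,y)\,\overline{(f(y)-f(x))}\,(g(y)-g(x)).
$$

K₀ is self-adjoint and nonnegative, and K₀1 = 0. At order l ≥ 1,

$$
(z+K_0)\,\tilde g_l(z)=h_l-\sum_{j=1}^l(zM_j+K_j)\,\widetilde{u^jg_{l-j}}(z). \tag{11}
$$

Starting from $\tilde g_0=1/z$, induction shows that $\tilde g_l$ is rational, with the poles described in (P) for n = l.

Fix z outside Σ and let Λ = (s+K₀)^{1/2}. For |k| ≤ n−1, Eq. (10) and the Cauchy–Schwarz inequality give, respectively,

$$
\|\Lambda(z_k+K_0)^{-1}\Lambda\|\le Cs/\delta,\qquad \|\Lambda^{-1}(z_kM_j+K_j)\Lambda^{-1}\|\le(n+1)\mu^j .
$$

Neither bound involves the rates. Moreover $\|\Lambda^{-1}h_l\|\le\mu^ls^{-1/2}$, and $\|\Lambda\tilde g_0(z_k)\|\le s^{1/2}/\delta$ for |k| ≤ n. Induction in Eq. (11) then yields

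$$
\|\Lambda\tilde g_l(z_k)\|\le C\mu^ls^{-1/2}(s/\delta)^{l+1}\qquad(|k|\le n-l).
$$

Since $P_n=\sum_{j=0}^nu^j\langle A,M_jg_{n-j}\rangle$ and $\|\Lambda^{-1}\|\le s^{-1/2}$, (P) follows.

Next, $\mathcal We^{zt}=w(z)e^{zt}$ with w(z) = (e^{zT}−1)/(zT). For real γ ≥ 0 and any integer k ≠ 0,

$$
|w(-\gamma+ik)|\le\max_{v\ge0}\frac{1-e^{-v}}{\sqrt{v^2+4\pi^2}}<\frac17. \tag{12}
$$

To check the last inequality, divide the largest numerator by the smallest denominator on each of [0, 2.2], [2.2, 2.7], [2.7, 3.1] and [3.1, ∞).

For Re z ≤ −3 we have |w(z)| ≤ 1/(3π). By continuity on the remaining compact part, and because m−k ≥ 1, we can fix η so that |w(zₘ)| ≤ 1/7 on the boundary Γ of Σ. Furthermore, w(zₘ) vanishes at each vertex z = ik of Σ, and is O(1/|z|) in the left half-plane. Hence |w(zₘ)| ≤ Cδ/s² on Γ.

Pₙ(t) is the sum of the residues of $\tilde P_ne^{zt}$. So $\chi_n^m(N,t)/2i$ is the sum of the residues of $\tilde P_n(z)w(z_m)^Ne^{z_mt}$. By (P), the poles at the vertices have order at most n+1 ≤ N, so the zeros of $w^N$ cancel them. The pole at −in is cancelled too. The pole at +in gives the steady value if m = n, and is cancelled if m > n. All other poles lie inside Σ, and arcs at infinity do not contribute. Since Re z ≤ 0 on Γ,

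$$
|\chi_n^m(N,t)-\chi_n^m|\le\frac1\pi\int_\Gamma|\tilde P_n|\,|w(z_m)|^N|dz|\le CB\,7^{-(N-n-1)}\int_\Gamma\frac{|dz|}{s^{n+2}} .
$$

For the current the integrand has one more factor z, and the integral still converges. Superposing network expressions completes the proof of Eq. (4).

*Derivation of b).* Put the observed spin at the origin and use the maximum norm on ℤᵈ. Let $P_n^{(\ell)}$ be the response when the field acts only on the cube |x| ≤ ℓ. This cube has at most v = (2ℓ+1)ᵈ spins, whose sum we call S.

The truncated dynamics is reversible, with $\pi_E/\pi=e^{\mu ES}/\pi(e^{\mu ES})$. The ratio $\kappa_E/\kappa_0$ has the same form, with the flipped spin omitted from S in the numerator. Both ratios have modulus below 5 for complex |E| ≤ 1/(2μv). By Cauchy's estimate, a) applies with μ replaced by 10μv.

To compare the two responses, let σˣ be σ with spin x flipped, and put

$$
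\Delta_yf=\sup_\sigma|f(\sigma^y)-f(\sigma)|,\qquad [f]_\epsilon=\sup_ye^{\epsilon|y|}\Delta_yf\quad(0<\epsilon\le1).
$$

The zero field generator $\mathcal L$ obeys the standard estimate ([15], Theorem I.3.9)

$$
\Delta_y(e^{t\mathcal L}f)\le\sum_x(e^{tJ})_{xy}\,\Delta_xf,
$$

where $J_{xy}=\Delta_yc_x$ for y ≠ x and $J_{xx}=0$. Hence $[e^{t\mathcal L}f]_\epsilon\le e^{C\nu t}[f]_\epsilon$.

The order j perturbation, restricted to a set $\mathcal X$ of sites, is

$$
\mathcal L_j^{\mathcal X}f=\sum_{x\in \mathcal X}c_x\frac{(-\mu\sigma_x)^j}{j!}\,[f(\sigma^x)-f(\sigma)].
$$

Flipping spin y changes the bracket by at most $2\min(\Delta_xf,\Delta_yf)\le2[f]_\epsilon e^{-\epsilon(|x|+|y|)/2}$. It changes the coefficient only if |x−y| ≤ ℓ₀. Therefore

$$
\|\mathcal L_j^{\mathcal X}f\|_\infty+[\mathcal L_j^{\mathcal X}f]_{\epsilon/2}\le C\nu\mu^j[f]_\epsilon\sum_{x\in \mathcal X}e^{-\epsilon|x|/2}.
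$$

Each term of the Dyson series for $P_n-P_n^{(\ell)}$ contains at most n perturbations, one of which is restricted to |x| > ℓ. Starting from ε = 1 and halving it at most n times, we obtain

$$
|P_n(t')-P_n^{(\ell)}(t')|\le C\mu^n(1+\nu t')^ne^{C\nu t'-\ell/C}.
$$

Take ℓ to be a large constant times Q. Since Q ≥ 2πN, the difference is then at most Cμⁿ7^(−N) for all t′ ≤ t+(N+1)T.

Both $\chi_n^m(N,t)$ and $\chi_n^m(N+1,t)$ thus lie within $C\mu^nQ^{nd}7^{-N}$ of one number, the steady value of the truncated system. By a), applied to the whole finite system, $\chi_n^m(N,t)\to\chi_n^m$ as N → ∞. Summing the successive differences gives Eq. (5).

*Derivation of c).* All examples start from rest. For (i), take $P_n=u^mR_\gamma u^{n-m}$. Then $R_\gamma u^{n-m}=\bar u\,(1-e^{-\gamma t})+O(\gamma)$, where ū > 0 is the mean of $\sin^{n-m}$. Consequently

$$
\chi_n^m(N,t)=(2i)^{1-m}\,\bar u\,(1-e^{-\gamma t})+O(N\gamma),
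$$

and γ may be as small as we wish.

For (ii) and (iii), take P₃ = u²R_γu. Here

$$
R_\gamma u=\mathrm{Im}\,\frac{\gamma e^{it}}{\gamma+i}+be^{-\gamma t},\qquad b=\frac{\gamma}{1+\gamma^2},\qquad \chi_3^3=-\frac{\gamma}{4(\gamma+i)} .
$$

The error at t = 0 is $\frac{ib}{2}\left[2w(-\gamma-3i)^N-w(-\gamma-i)^N-w(-\gamma-5i)^N\right]$. For large N the middle term dominates. At γT = 3 we have |w(−γ−i)| > 1/7.33, which proves (ii).

For (iii), let $\Omega(z)=\int\sin^2t\;e^{zt}d\alpha(t)$. The error of the estimate equals bH(γ), where

$$
H(\gamma)=\frac{\gamma-i}{2i}\,\Omega(i)-\frac{\gamma+i}{2i}\,\Omega(-i)+\Omega(-\gamma)+\frac{\gamma-i}{4}.
$$

H is entire, and H(−i) = −i/2 for every α. On |γ| ≤ 4 we have |H| ≤ 7(1+‖α‖)e^{4L}. If the error is at most ε for all γ in [1,2], then |H| ≤ 5ε/2 on that segment.

Let h ∈ (0,1) be the harmonic measure of the segment, seen from −i, in the disc |γ| < 4 slit along it. The two-constants theorem [16] gives

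$$
\tfrac12\le(5\varepsilon/2)^h\left[7(1+\|\alpha\|)e^{4L}\right]^{1-h},
$$

which is (iii).

*Derivation of d).* Put a = 1/(γ+i), so that b = γ|a|² ≤ 1/2. Define real functions X and Y by X+iY = ae^{it}; then Ẏ = X. Direct integration of Eq. (3) gives x = X − be^{−γt} and

$$
R_\gamma x^2=\Theta+e^{-\gamma t}(c_0-2\gamma bY)-b^2e^{-2\gamma t},
$$

$$
\Theta=\frac{|a|^2}{2}+\mathrm{Re}\,\frac{\gamma a^2e^{2it}}{2(\gamma+2i)},\qquad c_0=-\Theta(0)-b^2 .
$$

A second integration gives

$$
p_3\equiv R_\gamma[xR_\gamma x^2]=\Pi+e^{-\gamma t}\left(D+U-\tfrac12b|a|^2\gamma t\right)+e^{-2\gamma t}V-\tfrac12b^3e^{-3\gamma t}. \tag{13}
$$

Here U = γc₀Y − γ²bY² − γbZ, where Z is the primitive of Θ − |a|²/2 with zero mean. Π and V are the periodic solutions of

$$
\dot\Pi+\gamma\Pi=\gamma\Theta X,\qquad \dot V-\gamma V=\gamma(2\gamma b^2Y-b^2X-bc_0),
$$

and the constant D is fixed by p₃(0) = 0. U and V contain only harmonics |k| ≤ 2.

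Now let ‖·‖ be the sum of the moduli of the Fourier coefficients. We have ‖X‖ = ‖Y‖ = |a|, ‖Θ‖ ≤ |a|², ‖Z‖ ≤ |a|²/4 and |c₀| ≤ 2|a|². Since ΘX has only odd harmonics, it follows that

$$
\|\Pi\|\le\gamma|a|^4\le b,\qquad \|U\|\le b\left(2|a|+1-|a|^2+\tfrac b4\right)\le\tfrac{17}{8}b,\qquad \|V\|\le\tfrac72b .
$$

Together with b³/2 ≤ b/8, this gives |D| ≤ 27b/4. The purely exponential transients in Eq. (13) therefore have total weight at most 25b/2. By Eq. (12), the window multiplies each of them by less than 7^(−N).

The term in γt e^{−γt} has weight at most b/2. Up to a phase, the window turns it into $-\gamma\partial_\gamma[w^Ne^{-\gamma t}]$, with w = w(−γ−3i). Now |w| ≤ 1/(6π) and |γ∂_γw| ≤ (1+1/e)/(6π). Its modulus is thus at most ½(1+3N)(6π)^(−N) < 7^(−N). Including the factor 2 of Eq. (1) and integrating over G gives Eq. (6).

At finite field, |p| ≤ E₀ and 0 ≤ θ ≤ 4λE₀². Eq. (2) is equivalent to

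$$
p=R_\gamma[E+(e^\theta-1)(E-p)],\qquad \theta=\lambda R_\gamma(E-p)^2 .
$$

Since $R_\gamma$ does not increase the supremum norm, iteration gives $p=E_0R_\gamma u+\lambda E_0^3p_3+O(\lambda^2E_0^5)$, uniformly in t and γ. The linear transient is E₀be^{−γt}. Eq. (7) follows.

For the current, differentiate Eq. (13) and use b ≤ γ. Uniformly in γ > 0, one has $\dot V=O(\gamma^2)$ and $\dot U=\gamma c_0X+O(\gamma^2)=-\frac\gamma2\sin t+O(\gamma^2)$. Hence

$$
\dot p_3-\dot\Pi=-\frac\gamma2e^{-\gamma t}\sin t+\sum_{j=0}^1\sum_{l=1}^3\sum_{|k|\le2}O(\gamma^2)\,(\gamma t)^je^{-l\gamma t+ikt}, \tag{14}
$$

where the coefficients do not depend on t. For an integer k ≠ 0, integration by parts gives

$$
\mathcal W[e^{ikt}f]=e^{ikt}\int_0^T\frac{1-e^{ikt'}}{ikT}\,\dot f(t+t')\,dt',
$$

and so $|\mathcal W^N[e^{ikt}f]|\le2^N\sup_{t'\ge t}|f^{(N)}(t')|$.

The sum in Eq. (14) therefore contributes $O(\gamma^{N+2})(1+\gamma t)e^{-\gamma t}$ at m = 3. At m = 1 it contributes $O(\gamma^2)(1+\gamma t)e^{-\gamma t}$. The first term of Eq. (14) contributes exactly

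$$
-\frac\gamma2e^{-\gamma t}\left[w(-\gamma+i(1-m))^Ne^{i(1-m)t}-w(-\gamma-i(1+m))^Ne^{-i(1+m)t}\right].
$$

Uniformly in γ, w(−γ) = 1+O(γ). For k ≠ 0, w(−γ−ik) = γ/(ik)+O(γ²), with modulus at most γ. Integration over G yields Eqs. (8) and (9), and the derivations are complete.

Let us compare these results with the earlier ones. For N = 1, Eq. (9) becomes

$$
\psi_3^3(1,t)-\psi_3^3\simeq\frac{i\lambda}{8\omega}\,\ddot\varphi(t)\left(2e^{-2i\omega t}-e^{-4i\omega t}\right). \tag{15}
$$

This reproduces the two periods T/2 and T/4 found in [10], and fixes the ratio of their amplitudes at 2. It also identifies their origin: the slowly growing first harmonic leaks through the one-period window.

For a Cole–Davidson spectrum with exponent β < 1 and 1/ω ≪ t ≪ τ, the transient decays as $t^{\beta-1}$ at ω and as $t^{\beta-2}$ at 3ω. Near t ≈ τ both are cut off by $e^{-t/\tau}$. This agrees qualitatively with the increasing apparent relaxation times reported in [10].

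The same leakage can imitate a slow third harmonic. For a single relaxation time, the solution Π gives

$$
\psi_3^3=-\frac{3\lambda\gamma^2\omega^4}{4(\gamma+i\omega)^3(\gamma+2i\omega)(\gamma+3i\omega)} .
$$

For γ ≪ ω we have $\psi_3^3\simeq i\lambda\gamma^2/8\omega$ and $\psi_3^1\simeq\lambda\gamma/2$. Up to terms O(γ/ω), therefore,

$$
\frac{\psi_3^1(1,t)}{\psi_3^1}=1-e^{-\gamma t},\qquad \frac{\psi_3^3(1,t)}{\psi_3^3}=1+e^{-\gamma t}\left(2e^{-2i\omega t}-e^{-4i\omega t}\right). \tag{16}
$$

If t is advanced by whole periods, as in [7], the last parenthesis is a constant with modulus between 1 and 3. The modulus and, in general, the phase of the apparent third harmonic then drift by amounts of order unity, on the same time scale as the first harmonic. The "box model" can thus itself produce the behaviour reported in [9]. We have not analyzed those data, and we do not claim that this is their explanation.

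The test proposed in [10] must accordingly be modified. A promptly settling third harmonic does not single out the "box model", since every model in a) and b) has one. A slow third harmonic at N = 1 does not refute it. The informative procedure is to repeat the average on the recorded trace. By a), this suppresses the first and third order transients at 3ω geometrically, while Eq. (8) shows that the slow rise at ω survives.

Any drift at 3ω that persists as N increases must then be of order E₀⁵ or higher, as allowed by c)(i), and can be recognized by its field dependence. If it is truly of order E₀³, no Debye network and no reversible dynamics of the kinds above can account for it. One would have to look instead for an effect outside our hypotheses, such as aging of the sample.
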